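\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\q}[1]{\mathcal{#1}}
\newcommand{\W}{\mathcal W}
\newcommand{\Lq}{\mathcal L_q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Damped NLKG near degenerate bound states]
{Convergence and sharp rates near degenerate bound states for the nonlinear damped Klein-Gordon equation}
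\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71 (primary), 35B40, 35J61}

\begin{abstract}
This paper deals with the equation
\[ \partial_{tt}u+2\alpha\partial_tu-\Delta u+u-|u|^{p-1}u=0\quad\text{on }[0,\infty)\times\RR^N, \]
for $\alpha>0$, $2\le N\le5$ and all energy subcritical $p>1$, without symmetry assumption.

We first show that every global solution is bounded. We then study solutions which approach one bound state along a sequence of times, up to translations. For odd integers $p$, in particular for the cubic equation, all of them converge. For other $p$, they converge if the nodal set of the state is regular, as it is for every radial state, or if the kernel has at most one dimension besides the symmetries. In the first two cases the kernel is arbitrary, the rate is either exponential or an exact power of $t$ from a finite list, and we characterize the states for which a power rate occurs. Last, we prove that there are radial states with several degenerate directions.
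\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
We are interested in the large time behavior of solutions to
\begin{equation}\label{KG}
\partial_{tt}u+2\alpha\partial_tu-\Delta u+u-f(u)=0,\qquad(t,x)\in[0,\infty)\times\RR^N.
\end{equation}
Throughout, $f(u)=|u|^{p-1}u$, $\alpha>0$, $2\le N\le5$ and $1<p<p^*$, where $p^*=\infty$ if $N=2$ and $p^*=\frac{N+2}{N-2}$ otherwise. We write $\vec u=(u,\partial_tu)$, $\q H=H^1\times L^2$ and
\[
\W(v)=\frac12\|v\|_{H^1}^2-\frac1{p+1}\|v\|_{L^{p+1}}^{p+1},\qquad E(\vec u)=\W(u)+\frac12\|\partial_tu\|_{L^2}^2 .
\]
We use the local theory of \cite[Theorem 2.3]{BRS}. Set $\bar p=p^*$ if $N\ge3$ and $\bar p=p+1$ if $N=2$. Data of norm at most $A$ in $\q H$ give rise to a unique solution on an interval whose length depends only on $A$, and its norms in $L^\infty_t\q H$ and $L_t^{\bar p}L_x^{2\bar p}$ on this interval are bounded in terms of $A$. The flow is continuous, small solutions decay exponentially, and
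\begin{equation}\label{energy}
\ddt E(\vec u)=-2\alpha\|\partial_tu\|_{L^2}^2 .
\end{equation}

A \emph{bound state} is a non-zero critical point $q\in H^1$ of $\W$. It is of class $C^2$ and decays exponentially. The kernel of $\Lq=-\Delta+1-f'(q)$ contains
\[
\q Z_q=\operatorname{Span}\{\partial_{x_i}q,\ (x_i\partial_{x_j}-x_j\partial_{x_i})q:\ 1\le i,j\le N\}.
\]
In the terminology of \cite{CY}, $q$ is \emph{non-degenerate} if $\ker\Lq=\q Z_q$. For $p>2$, it is a \emph{degree-1 excited state} if $\ker\Lq=\q Z_q\oplus\RR\phi$ with $\int f''(q)\phi^3\ne0$.

Let us review what is known about global solutions. Feireisl \cite{F} and Li-Zhao \cite{LZ} decomposed bounded solutions into bound states along sequences of times. Boundedness follows from the method of Cazenave \cite{Ca} if $N\ge3$ and $p\le\frac N{N-2}$. Burq-Raugel-Schlag \cite{BRS,BRS2} proved that global radial solutions converge; in that class the kernel has dimension at most one. The case $N=1$ is settled in \cite{CMY}, and sums of ground states are studied in \cite{CMYZ,IN,CD,I1,I2}.

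For non-radial solutions near one excited state, the best result we know of is that of C\^ote-Yuan \cite{CY}. For $p>2$, they upgrade convergence along a sequence of times to full convergence in two cases: for non-degenerate states, with an exponential rate, and for degree-1 excited states, with the rate $O(t^{-1})$. They also show that the second rate is attained.

\subsection{Main results}
We work with the class of solutions introduced in \cite{CY}.

\begin{definition}
A maximal solution $\vec u$ of \eqref{KG} is \emph{packed} if $\vec u(t_n,\cdot+y_n)$ converges in $\q H$ for some $t_n\to T_{\max}$ and $y_n\in\RR^N$. The limit is called a \emph{cluster point}.
\end{definition}

By the local theory, packed solutions are global. Whether they are bounded was left open in \cite{CY}. In fact, all global solutions are.

\begin{proposition}\label{prop:bd}
Any global solution of \eqref{KG} is bounded in $\q H$ and satisfies
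\[
\lim_{t\to\infty}\big\{\|\partial_tu(t)\|_{L^2}+\|\W'(u(t))\|_{H^{-1}}\big\}=0 .
\]
\end{proposition}

Hence a cluster point is either $0$, and then the solution decays exponentially, or $(q,0)$ with $q$ a bound state.

\begin{definition}
A bound state $q$ is \emph{nodally regular} if $0$ is a regular value of $q$ and of its far-field pattern
\[
q^\infty(\sigma)=\int_{\RR^N}e^{\sigma\cdot y}f(q(y))\dd y,\qquad\sigma\in\mathbb S^{N-1}.
\]
\end{definition}

A value which is not attained counts as regular. \emph{Every radial bound state is nodally regular}, see Lemma~\ref{le:b}. We consider three conditions:
\begin{itemize}
\item[(H1)] $p$ is an odd integer, and $q$ is arbitrary;
\item[(H2)] $q$ is nodally regular;
\item[(H3)] $\dim\ker\Lq\le\dim\q Z_q+1$.
\end{itemize}

\begin{theorem}\label{thm:1}
Let $\vec u$ be a packed solution of \eqref{KG} with cluster point $(q,0)$, where $q$ is a bound state. If one of \textnormal{(H1), (H2), (H3)} holds, then $\partial_tu\in L^1([0,\infty),L^2)$, and for some $z_\infty\in\RR^N$,
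\[
\lim_{t\to\infty}\big\{\|u(t)-q(\cdot-z_\infty)\|_{H^1}+\|\partial_tu(t)\|_{L^2}\big\}=0 .
\]
\end{theorem}

Our second result gives the possible rates. We set $\kappa=\min\{1,p-1\}$ and
\[
\rho(t)=\|\vec u(t)-(q,0)\|_{\q H},
\]
and write $A\asymp B$ for $A\lesssim B\lesssim A$.

\begin{theorem}\label{thm:2}
Let $q$ be any bound state. For solutions of \eqref{KG} with $\rho(t)\to0$, the following holds as $t\to\infty$.
\begin{enumerate}
\item Either $\rho(t)\lesssim e^{-\mu t}$ for some $\mu>0$, or $\rho(t)\gtrsim t^{-1/\kappa}$. We call the solution \emph{fast} in the first case and \emph{slow} in the second.
\item Under \textnormal{(H1)} or \textnormal{(H2)}, there is a finite set $\Lambda_q\subset\mathbb Q\cap[3,\infty)$ such that each slow solution satisfies $\rho(t)\asymp t^{-\frac1{\ell-2}}$ for some $\ell\in\Lambda_q$.
\item If $q$ is non-degenerate, there is no slow solution. If $q$ is a degree-1 excited state, each slow solution satisfies $\rho(t)\asymp t^{-1}$.
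\end{enumerate}
\end{theorem}

Next, we determine when slow solutions exist. Let $\phi=(\phi_1,\dots,\phi_m)$ be an $L^2$-orthonormal basis of $\ker\Lq$. For small $a\in\RR^m$ there is a unique $U(a)$ near $q$ with $\la U(a)-q,\phi_j\ra=a_j$ and $\W'(U(a))\in\ker\Lq$ (Lemma~\ref{le:red}). The \emph{reduced energy} is $g(a)=\W(U(a))-\W(q)$.

\begin{theorem}\label{thm:3}
Let $q$ be a bound state.
\begin{enumerate}
\item Under \textnormal{(H1)} or \textnormal{(H2)}, a slow solution converging to $(q,0)$ exists if and only if $g$ takes positive values arbitrarily close to $0$.
\item Assume only that $p>2$ and that $\int f''(q)v^3\ne0$ for some $v\in\ker\Lq$. Then there is a global solution with $\rho(t)\asymp t^{-1}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

Last, we check that large kernels do occur.

\begin{proposition}\label{prop:ex}
Let $3\le N\le5$. For some exponents $p$ arbitrarily close to $p^*$, there is a radial bound state $q$ with $\dim\ker\Lq\ge\dim\q Z_q+N$.
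\end{proposition}

\subsection{Comments}
The three theorems of \cite{CY} are contained in Theorem~\ref{thm:1} under (H3), Theorem~\ref{thm:2}~(i) and (iii), and Theorem~\ref{thm:3}~(ii). The main gain is that (H1) and (H2) require no information on the kernel. The states of Proposition~\ref{prop:ex} satisfy (H2), and they are neither non-degenerate nor of degree 1.

By Proposition~\ref{prop:bd} and the decomposition of Palais-Smale sequences \cite[Chapter 8]{W}, for any global solution, any sequence $t_n\to\infty$ has a subsequence along which
\[
u(t_n)=\sum_{j=1}^Jq_j(\cdot-y_{j,n})+o_{H^1}(1),\qquad|y_{i,n}-y_{j,n}|\to\infty\quad(i\ne j),
\]
with $J\ge0$ bound states $q_j$. For the cubic equation in dimensions $2$ and $3$, Theorem~\ref{thm:1} thus yields an unconditional alternative: \emph{a global solution either converges to a stationary solution, or splits into at least two bound states along every such subsequence.}

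Two questions remain open. We do not prove convergence when (H1), (H2) and (H3) all fail. Also, we do not know the sign of $g$ for the states of Proposition~\ref{prop:ex}, so that, as in \cite{CY}, the existence of slow solutions rests on a condition on $q$.

We now comment on the proofs and their sources. Deducing convergence from a gradient inequality is the method of {\L}ojasiewicz and Simon \cite{Si}, see also \cite{Ku,Ch}. It was adapted to damped waves by Haraux-Jendoubi \cite{HJ}, and used for Klein-Gordon equations in \cite{BRS2} (radial case) and \cite{LZ2} (cubic equation in an inhomogeneous medium). Under (H1) the inequality itself is classical. Under (H2) it is not, because $f$ is not analytic at $0$ and $q$ changes sign; for non-analytic nonlinearities and non-negative solutions, see \cite{FS}. Our main new ingredient is that \emph{a suitable reduced energy is nevertheless real analytic} (Proposition~\ref{prop:an}). To see this we freeze the nodal set by a change of variables, in the spirit of free boundary problems \cite{KN}, and we do so up to infinity. The case (H3) is related to the convergence theorem of Hale-Raugel \cite{HR}, and our proof uses a gap sum of critical values as in \cite{BN}.

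The fast/slow alternative has a counterpart in \cite{GGH}, and Lemma~\ref{le:cone} is modelled on the ODE lemma of Merle-Zaag \cite{MZ}. The exact rates rely on Kurdyka-Mostowski-Parusi\'nski \cite{KMP}. Choi-Hung \cite{CH} obtained finer asymptotics of this type for analytic elliptic and parabolic problems. Theorem~\ref{thm:3} is akin to the results of \cite{NS} in finite dimension and to the construction of Adams-Simon \cite{AS}; as in \cite{CY}, the proof is topological.

\section{Preliminaries}

\subsection{Proof of Proposition \ref{prop:bd}}
Let $M(t)=\frac12\|u(t)\|_{L^2}^2+\alpha\int_0^t\|u\|_{L^2}^2$. Then
\begin{equation}\label{vir}
\begin{aligned}
M'&=\la u,\partial_tu\ra+\alpha\|u\|_{L^2}^2,\\
M''&=2\|\partial_tu\|_{L^2}^2+\tfrac{p-1}2\|\vec u\|_{\q H}^2-(p+1)E(\vec u).
\end{aligned}
\end{equation}

\emph{Step 1. We have $\liminf_{t\to\infty}M''\le0$.} This is the concavity argument of Levine \cite{Le}, also used in \cite{BRS}. If the claim fails, then $M'\to\infty$ and so $\|\vec u\|_{\q H}\to\infty$. Set $B=\|\partial_tu\|_{L^2}^2+2\alpha\int_0^t\|\partial_tu\|_{L^2}^2$. By the Cauchy-Schwarz inequality and \eqref{energy},
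\[
\big(M'-\alpha\|u(0)\|_{L^2}^2\big)^2\le2MB,\qquad
M''\ge\tfrac{p+7}4B+\tfrac{p-1}4\|\vec u\|_{\q H}^2-(p+1)E(\vec u(0)).
\]
As $\frac{p+7}8>1$, there is $\eta>0$ with $MM''\ge(1+\eta)(M')^2$ for large $t$. Then $M^{-\eta}$ is positive, concave and strictly decreasing on a half-line, which is impossible.

By \eqref{vir} and \eqref{energy}, it follows that $E(\vec u)\ge0$ and that
\[
\ep(s):=\|\partial_tu\|_{L^2([s,\infty),L^2)}\to0\quad\text{as }s\to\infty .
\]

\emph{Step 2. Boundedness.} Call a time $s$ \emph{good} if $M''(s)\le1$. By Step 1 there are arbitrarily large good times. By \eqref{vir}, $\vec u$ is bounded on the set of good times. The local theory gives $\tau,A>0$ such that $\|\vec u\|_{\q H}\le A$ on $[s,s+2\tau]$ whenever $s$ is good. Fix $\chi\in C_c^\infty(\tau,2\tau)$ with $\chi\ge0$ and $\int\chi=1$. For good $s$, an integration by parts yields
\[
\int\chi(t-s)M''(t)\dd t=\int(2\alpha\chi-\chi')(t-s)\la u,\partial_tu\ra\dd t\le C_\chi A\,\ep(s).
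\]
So each large enough good time $s$ is followed by a good time in $[s+\tau,s+2\tau]$. By induction, $\vec u$ is bounded. The norms of $u$ in $L^{\bar p}([t,t+2],L^{2\bar p})$ are then bounded too.

\emph{Step 3. Conclusion.} For $h\in[0,1]$, let $w_h=u(\cdot+h)-u$. We have $\|w_h(t)\|_{L^2}\le\ep(t)$. By interpolation, $\|w_h\|_{L^p([t,t+1],L^{2p})}\to0$, and H\"older's inequality gives
\[
\sup_{h\in[0,1]}\|f(u(\cdot+h))-f(u)\|_{L^1([t,t+1],L^2)}\to0 .
\]
The linear damped flow decays exponentially in $\q H$. By Duhamel's formula, we get $\sup_h\|\vec w_h(t)\|_{\q H}\to0$. Since $\W'$ is Lipschitz on bounded sets, we conclude that, in $L^2$ and in $H^{-1}$ respectively,
\begin{gather*}
\partial_tu(t)=\int_t^{t+1}\partial_tu+o(1)=o(1),\\
\W'(u(t))=\int_t^{t+1}\W'(u)+o(1)=-\partial_tw_1(t)-2\alpha w_1(t)+o(1)=o(1).
\end{gather*}
This proves Proposition~\ref{prop:bd}.\qed

\subsection{Notation}
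From now on $q$ is a fixed bound state. We write $\la\cdot,\cdot\ra$ for the $L^2$ product and for the duality between $H^{-1}$ and $H^1$. For a family $\psi=(\psi_1,\dots,\psi_m)$, we set $a\cdot\psi=\sum a_j\psi_j$ and $\la v,\psi\ra=(\la v,\psi_j\ra)_j$. The functional $\W$ is $C^2$ on $H^1$, and $\W''$ is $\kappa$-H\"older on bounded sets. If $p>2$, then $\W$ is $C^3$.

The essential spectrum of $\Lq$ is $[1,\infty)$. Let $\Pi$ and $\Pi_-$ be the orthogonal projections on $\ker\Lq$ and on the finite-dimensional negative spectral subspace $V$. With $\q J=1-2\Pi_-$, we have
\begin{equation}\label{coer}
\la\Lq w,\q Jw\ra\gtrsim\|w\|_{H^1}^2\quad\text{if }\Pi w=0 .
\end{equation}
Elliptic regularity and comparison with $e^{-\nu|x|}$ give, for every $\nu<1$,
\begin{equation}\label{decay}
|q|+|\nabla q|\lesssim e^{-\nu|x|},\qquad
|z|\lesssim e^{-\nu|x|}\ \text{ if }z\in H^1\text{ and }|\Lq z|\lesssim e^{-|x|}.
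\end{equation}

\subsection{Reduction to the kernel}
We need some freedom in the Lyapunov-Schmidt reduction. Call $\psi\in(L^2)^m$ \emph{admissible} if $\la\psi_i,\phi_j\ra=\delta_{ij}$. In that case, by the Fredholm alternative,
\begin{equation}\label{iso}
(z,\lambda)\mapsto(\Lq z-\lambda\cdot\psi,\la z,\psi\ra)
\end{equation}
is an isomorphism from $H^1\times\RR^m$ onto $H^{-1}\times\RR^m$.

\begin{lemma}\label{le:red}
Let $\psi$ be admissible. For small $a\in\RR^m$, the system
\begin{equation}\label{LS}
\W'(v)=\lambda\cdot\psi,\qquad\la v-q,\psi\ra=a
\end{equation}
has a unique solution $(v,\lambda)=(U_\psi(a),\lambda(a))$ near $(q,0)$, and it is $C^1$ in $a$. The function $g_\psi=\W(U_\psi)-\W(q)$ satisfies $\nabla g_\psi=\lambda$, and
\begin{equation}\label{est:U}
\|\partial_jU_\psi(a)-\phi_j\|_{H^1}+|D^2g_\psi(a)|\lesssim|a|^\kappa .
\end{equation}
Moreover, let $\ep=\|v-q\|_{H^1}$ be small, $a=\la v-q,\psi\ra$ and $w=v-U_\psi(a)$. Then
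\begin{align}
\W(v)&=\W(q)+g_\psi(a)+\tfrac12\la\Lq w,w\ra+O(\ep^\kappa\|w\|_{H^1}^2),\label{exp0}\\
\W'(v)&=\nabla g_\psi(a)\cdot\psi+\Lq w+O_{H^{-1}}(\ep^\kappa\|w\|_{H^1}),\label{exp1}\\
\|\W'(v)\|_{H^{-1}}&\asymp|\nabla g_\psi(a)|+\|w\|_{H^1},\label{exp2}\\
\nabla g_\psi(a)&=\la\W'(v),\phi\ra+O(\ep^\kappa\|\W'(v)\|_{H^{-1}}).\label{exp3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{iso} and the inverse function theorem, $(U_\psi,\lambda)$ exists and is $C^{1,\kappa}$, with $\partial_jU_\psi(0)=\phi_j$ and $D\lambda(0)=0$. Also, $\partial_jg_\psi=\la\lambda\cdot\psi,\partial_jU_\psi\ra=\lambda_j$. Since $\la w,\psi\ra=0$, \eqref{exp0} and \eqref{exp1} are Taylor expansions at $U_\psi(a)$. We get \eqref{exp2} from \eqref{exp1} and \eqref{iso}, and then \eqref{exp3} by pairing \eqref{exp1} with $\phi$.
\end{proof}

The choice $\psi=\phi$ gives $U$ and $g$. If $p>2$, expanding $\nabla g(a)=\la\W'(U(a)),\phi\ra$ at $q$ gives
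\begin{equation}\label{cubic}
\nabla g(a)=\nabla P(a)+o(|a|^2),\qquad P(a)=-\frac16\int_{\RR^N}f''(q)(a\cdot\phi)^3\dd x .
\end{equation}

\subsection{Energy estimates}
Let $r_0>0$ be small, and let $\vec u$ be a solution with $\rho\le r_0$ on some interval. We treat the symmetries like the rest of the kernel, and set
\[
a=\la u-q,\phi\ra,\qquad\zeta=\nabla g(a)\cdot\phi,\qquad
\varphi_1=u-U(a),\qquad\varphi_2=\partial_tu+\frac{\zeta}{2\alpha},
\]
\[
\q N=\|(\varphi_1,\varphi_2)\|_{\q H},\qquad\q R=|\nabla g(a)|,\qquad\q D=\q N+\q R .
\]
Note that $\Pi\varphi_1=0$ and $\dot a=\la\partial_tu,\phi\ra$. By Lemma~\ref{le:red},
\begin{gather}
\rho\asymp|a|+\q N,\qquad\q R\lesssim|a|^{1+\kappa},\qquad
\q D\asymp\|\partial_tu\|_{L^2}+\|\W'(u)\|_{H^{-1}},\label{sizes}\\
|2\alpha\dot a+\nabla g(a)|\le2\alpha\q N,\qquad\|\partial_t\zeta\|_{L^2}\lesssim\rho^\kappa\q D.\label{eq:a}
\end{gather}
From \eqref{KG}, \eqref{est:U} and \eqref{exp1}, we obtain
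\begin{equation}\label{eq:vp}
\begin{aligned}
\partial_t\varphi_1&=(1-\Pi)\varphi_2+O_{L^2}(\rho^\kappa\q D),\\
\partial_t\varphi_2&=-\Lq\varphi_1-2\alpha\varphi_2+O_{H^{-1}}(\rho^\kappa\q D).
\end{aligned}
\end{equation}
For small $\mu>0$, define
\begin{gather*}
\q E=\W(u)-\W(U(a))+\tfrac12\|\varphi_2\|_{L^2}^2,\qquad
\q K=\q E+\|f'(q)\|_{L^\infty}\|\varphi_1\|_{L^2}^2,\\
\q E_\pm=\q E+\mu\la\varphi_2,\q J\varphi_1\ra\pm\mu^2\q K .
\end{gather*}

\begin{lemma}\label{le:en}
There are $\mu,r_0,c,C>0$ such that the following holds when $\rho\le r_0$.
\begin{enumerate}
\item \emph{Bounds.} We have $|\q E_\pm|\le C\q N^2$ and $\q E_+-\q E_-\ge c\q N^2$.
\item \emph{Signs.} If $\varphi_1\in V$ and $\varphi_2=0$, then $\q E_+\le0$. If $\Pi_-\varphi_1=0$, then $\q E_-\ge0$.
\item \emph{Dissipation.} We have $\ddt\q E_\pm\le-c\q N^2+C\rho^\kappa\q R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
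Proof of (i) and (ii). By \eqref{exp0},
\[
\q E=\tfrac12\la\Lq\varphi_1,\varphi_1\ra+\tfrac12\|\varphi_2\|_{L^2}^2+O(\rho^\kappa\q N^2).
\]
Thus $\q K\asymp\q N^2$, which gives (i). With \eqref{coer}, we also get (ii) for small $\mu$ and $r_0$.

Proof of (iii). We write
\[
\q E=E(\vec u)-\W(q)-g(a)+\frac1{2\alpha}\la\varphi_2,\zeta\ra-\frac1{8\alpha^2}\|\zeta\|_{L^2}^2 .
\]
By \eqref{energy}, \eqref{eq:a}, \eqref{eq:vp} and $\Lq\zeta=0$,
\[
\dot{\q E}=-2\alpha\|\partial_tu\|_{L^2}^2-\la\zeta,\partial_tu\ra-\la\varphi_2,\zeta\ra+O(\rho^\kappa\q D^2)
=-2\alpha\|\varphi_2\|_{L^2}^2+O(\rho^\kappa\q D^2).
\]
It follows that $|\dot{\q K}|\lesssim\q N^2+\rho^\kappa\q D^2$. Since $\varphi_1\in C_tH^1\cap C^1_tL^2$ and $\varphi_2\in C_tL^2\cap C^1_tH^{-1}$, the cross term is $C^1$. By \eqref{eq:vp} and \eqref{coer},
\begin{align*}
\ddt\la\varphi_2,\q J\varphi_1\ra&=-\la\Lq\varphi_1,\q J\varphi_1\ra+O(\|\varphi_2\|_{L^2}\q N+\rho^\kappa\q D^2)\\
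&\le-c\|\varphi_1\|_{H^1}^2+C\|\varphi_2\|_{L^2}^2+C\rho^\kappa\q D^2 .
\end{align*}
We add these estimates, and choose first $\mu$ and then $r_0$ small.
\end{proof}

\subsection{Time evolution analysis}
The next lemma says that the condition $\q E_+\le\delta\q R^2$ propagates forward in time, and that $\q E_-\ge-\delta\q R^2$ propagates backward.

\begin{lemma}\label{le:cone}
For $\delta\in(0,1]$ there is $r_\delta\in(0,r_0]$ such that, on any interval where $\rho\le r_\delta$, the following holds.
\begin{enumerate}
\item The function $\max\{\q E_+-\delta\q R^2,0\}$ is non-increasing. Where it is positive, we have $\dot{\q E}_+\le-\frac c2\q N^2$.
\item The function $\min\{\q E_-+\delta\q R^2,0\}$ is non-increasing.
\item Where both functions vanish, $c\q N^2\le2\delta\q R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where one of the two functions is non-zero, Lemma~\ref{le:en}~(i) gives $\delta\q R^2\le C\q N^2$. By \eqref{eq:a}, $|\ddt\q R^2|\lesssim\rho^\kappa\q D^2$. For small $r_\delta$, Lemma~\ref{le:en}~(iii) then yields $\dot{\q E}_\pm+|\ddt\q R^2|\le-\frac c2\q N^2$ at such times. This proves (i) and (ii). Item (iii) follows from $\q E_+-\q E_-\ge c\q N^2$.
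\end{proof}

We also record {\L}ojasiewicz's length estimate. Let $\theta\in(0,\frac12]$, and suppose that a curve $a$ satisfies $|2\alpha\dot a+\nabla g(a)|\le\frac12|\nabla g(a)|$, $g(a)>0$ and $g(a)^{1-\theta}\lesssim|\nabla g(a)|$. Then $-\ddt g(a)\ge\frac1{4\alpha}|\nabla g(a)|^2\gtrsim g(a)^{1-\theta}|\dot a|$, so that
\begin{equation}\label{length}
-\ddt g(a)\gtrsim g(a)^{2-2\theta},\qquad|a(t')-a(t)|\lesssim g(a(t))^\theta\quad\text{for }t'\ge t .
\end{equation}

\section{Gradient inequalities}

\subsection{Behavior of bound states at infinity}
In this section $n=\frac{N-1}2$. The fundamental solution of $1-\Delta$ is $G(x)=e^{-|x|}\gamma(|x|)$, where $\gamma(s)=(2\pi)^{-N/2}s^{1-N/2}e^sK_{N/2-1}(s)$ is holomorphic for $\operatorname{Re}s>0$. By the classical asymptotics of Bessel functions, $s^n\gamma(s)\to c_N>0$ as $s\to+\infty$, and for $|\arg s|\le\frac\pi4$,
\begin{equation}\label{bessel}
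(1+|s|)^n|\gamma(s)|+(1+|s|)^{n+1}|\gamma'(s)|\lesssim1+|s|^{1-N}.
\end{equation}
For $X,Y\in\mathbb C^N$, let $X\cdot Y=\sum X_jY_j$. Using principal branches, we set
\begin{gather*}
\la X\ra=\sqrt{1+X\cdot X},\qquad\omega(X)=\la X\ra^{-n}e^{-\la X\ra},\\
k(X,Y)=\frac{e^{-s}\gamma(s)}{\omega(X)}\quad\text{with }s=\sqrt{(X-Y)\cdot(X-Y)} .
\end{gather*}

\begin{lemma}\label{le:k}
For each $\nu>1$ there is $\ep>0$ with the following property. If $x\ne y$ are in $\RR^N$, and $X,Y\in\mathbb C^N$ satisfy
\begin{equation}\label{XY}
|X-x|\le\ep\la x\ra,\quad|Y-y|\le\ep\la y\ra,\quad|(X-Y)-(x-y)|\le\ep|x-y|,
\end{equation}
then $k$ is holomorphic near $(X,Y)$ and
\[
|k(X,Y)|+\la x\ra|\nabla_Xk(X,Y)|\lesssim e^{\nu|y|}\big(1+|x-y|^{1-N}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\la X\ra$. Then $\sigma=\la x\ra(1+O(\ep))$, $s=|x-y|(1+O(\ep))$ and $k=e^{\sigma-s}\sigma^n\gamma(s)$. We have
\[
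\sigma-s=\frac{1+Y\cdot(X+(X-Y))}{\sigma+s},\qquad
\nabla_X(\sigma-s)=\frac Y\sigma-\frac{X-Y}s\,\frac{\sigma-s}\sigma .
\]
Hence $|\sigma-s|\le(1+C\ep)|y|+C$ and $\la x\ra|\nabla_X(\sigma-s)|\lesssim\la y\ra$. Next, \eqref{bessel} and $\la x\ra\lesssim\la y\ra\la x-y\ra$ give
\[
|\sigma^n\gamma(s)|+\la x\ra|\nabla_X(\sigma^n\gamma(s))|\lesssim\la y\ra^{n+1}\big(1+|x-y|^{1-N}\big).
\]
It remains to choose $\ep$ small, with $1+C\ep<\nu$.
\end{proof}

Let $\q X$ be the Banach algebra of $C^1$ functions on $\RR^N$ with finite norm
\[
\|h\|_{\q X}=\|h\|_{L^\infty}+\|\la x\ra\nabla h\|_{L^\infty}.
\]
By Lemma~\ref{le:k}, the operator $\q SH=\omega^{-1}(G*H)=\int k(\cdot,y)H(y)\dd y$ satisfies
\begin{equation}\label{S}
\|\q SH\|_{\q X}\lesssim_\nu\|e^{\nu|y|}H\|_{L^\infty}\quad\text{for all }\nu>1 .
\end{equation}

\begin{lemma}\label{le:b}
The function $b=q/\omega$ satisfies $|\nabla^jb|\lesssim\la x\ra^{-j}$ for $j=0,1,2$. If $q$ is nodally regular, then
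\begin{equation}\label{trans}
B:=b^2+\la x\ra^2|\nabla b|^2\gtrsim1\quad\text{on }\RR^N .
\end{equation}
Moreover, every radial bound state is nodally regular.
\end{lemma}

\begin{proof}
We have $b=\q Sf(q)$, and by \eqref{decay}, $|f(q)|+|\nabla f(q)|\lesssim e^{-\nu|y|}$ for all $\nu<p$. So $b\in\q X$. To bound $\nabla^2b$ at a point $x_0$ with $R=|x_0|\ge2$, we use a cut-off to split $f(q)=H_1+H_2$, with $H_1$ supported in $|y|\le R/2$ and $H_2$ in $|y|\ge R/4$. By Lemma~\ref{le:k}, $\q SH_1$ extends holomorphically to the complex ball $|X-x_0|<\ep R/2$, with a bound independent of $x_0$. Cauchy's estimate gives $|\nabla^2\q SH_1(x_0)|\lesssim R^{-2}$. For the second part, we use
\[
\nabla\q SH_2=\q S(\nabla H_2)-(\nabla\log\omega)\q SH_2
\]
and \eqref{S} with $1<\nu<p$ to get $|\nabla^2\q SH_2|\lesssim e^{-cR}$.

For $x\ne0$, we have $k(Rx,y)\to c_Ne^{x\cdot y/|x|}$ as $R\to\infty$. The region $|y-Rx|\le1$ contributes $o(1)$ to $b(Rx)$, and dominated convergence gives $b(Rx)\to c_Nq^\infty(x/|x|)$. By the bound on $\nabla^2b$, this convergence holds in $C^1_{\rm loc}(\RR^N\setminus\{0\})$. Hence
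\[
B(R\sigma)\to c_N^2\big(|q^\infty|^2+|\nabla_{\mathbb S^{N-1}}q^\infty|^2\big)(\sigma)\quad\text{uniformly on }\mathbb S^{N-1},
\]
and \eqref{trans} follows for nodally regular $q$.

Let $q$ be radial. By ODE uniqueness, $q(0)\ne0$ and its zeros are simple. Each nodal domain contains a point where $|q|>1$, as one sees by multiplying the equation by $q$ and integrating over the domain. So $q$ has a fixed sign outside a ball. There $(1-\Delta)|q|\ge0$, and $|q|\gtrsim G$ by the maximum principle. Thus $q^\infty$ does not vanish.
\end{proof}

\subsection{Analyticity of the reduced energy}

\begin{proposition}\label{prop:an}
Under \textnormal{(H1)} or \textnormal{(H2)}, there is an admissible $\psi$ such that $g_\psi$ is real analytic near $0$.
\end{proposition}

\begin{proof}
Under (H1), $\W$ is a continuous polynomial on $H^1$, and the analytic inverse function theorem applies to \eqref{LS}. We now assume (H2). Products of polynomials with $e^{-|x|^2}$ are dense in $L^2$, so we can choose an admissible $\psi$ made of such functions.

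\emph{Step 1. Freezing the nodal set.} Define
\[
\beta=\frac bB,\qquad\xi=-\frac{\la x\ra^2\nabla b}B,\qquad\text{so that}\quad\beta b-\xi\cdot\nabla b=1 .
\]
By Lemma~\ref{le:b}, $\beta\in\q X$, $|\xi|\lesssim\la x\ra$ and $|\nabla\xi|\lesssim1$. For small $h\in\q X$, possibly complex valued, set
\[
\Phi_h(x)=x+h(x)\xi(x),\qquad M_h=1+\beta h .
\]
Since $\|D\Phi_h-I\|_{L^\infty}\lesssim\|h\|_{\q X}$, the points $X=\Phi_h(x)$ and $Y=\Phi_h(y)$ satisfy \eqref{XY} with $\ep\lesssim\|h\|_{\q X}$. For real $h$, $\Phi_h$ is a $C^1$ diffeomorphism of $\RR^N$, and we set
\[
b_h=(M_hb)\circ\Phi_h^{-1},\qquad v_h=\omega b_h .
\]
By Taylor's formula and Lemma~\ref{le:b},
\begin{equation}\label{bh}
(b_h-b)\circ\Phi_h=M_hb-b\circ\Phi_h=h+O_{L^\infty}(\|h\|_{\q X}^2).
\end{equation}
The purpose of this parametrization is the identity
\[
f(v_h)\circ\Phi_h=\omega(\Phi_h)^pM_h^p\,f(b),
\]
in which the non-analytic factor $f(b)$ does not depend on $h$.

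\emph{Step 2. An analytic system.} For small complex $(h,\lambda)$, define
\begin{align*}
H_{h,\lambda}&=\big[\omega(\Phi_h)^pM_h^pf(b)+\lambda\cdot\psi(\Phi_h)\big]\det D\Phi_h,\\
\q T(h,\lambda)(x)&=M_h(x)b(x)-\int k(\Phi_h(x),\Phi_h(y))H_{h,\lambda}(y)\dd y,\\
\q A(h)&=\int\omega(\Phi_h)M_hb\,\psi(\Phi_h)\det D\Phi_h\dd y-\la q,\psi\ra,
\end{align*}
where $\omega(X)^p$ means $\la X\ra^{-np}e^{-p\la X\ra}$. Fix $1<\nu<\nu'<p$. For small $h$, we have $|\psi(\Phi_h)|\lesssim e^{-|y|^2/2}$ and $|H_{h,\lambda}|\lesssim e^{-\nu'|y|}$.

For fixed $x\ne y$, the integrand in $\q T$ and its gradient in $x$ are holomorphic in $(h,\lambda)$. By Lemma~\ref{le:k}, the integrand and $\la x\ra$ times its gradient are bounded by $Ce^{-(\nu'-\nu)|y|}(1+|x-y|^{1-N})$. The singularity is integrable, so $\q T(h,\lambda)$ is $C^1$ and is bounded in $\q X$. Moreover its value and its gradient at each point are holomorphic in $(h,\lambda)$. Cauchy's estimates are uniform in $x$, and show that $\q T$ is holomorphic with values in $\q X$. Likewise $\q A$ is holomorphic.

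For real $(h,\lambda)$, a change of variables gives
\begin{equation}\label{TA}
\q T(h,\lambda)=\big[b_h-\q S(f(v_h)+\lambda\cdot\psi)\big]\circ\Phi_h,\qquad\q A(h)=\la v_h-q,\psi\ra .
\end{equation}
In particular $(\q T,\q A)$ vanishes at the origin.

\emph{Step 3. The differential at the origin.} Let $h$ be real. By \eqref{bh}, as $s\to0$, the quotient $s^{-1}(v_{sh}-q)$ is $O(\omega)$ and tends pointwise to $\omega h$. So $s^{-1}(f(v_{sh})-f(q))$ is $O(\omega^p)$ and tends pointwise to $f'(q)\omega h$. By \eqref{TA}, $b=\q Sf(q)$, \eqref{S} and dominated convergence, the differential of $(\q T,\q A)$ at the origin is
\[
(h,\lambda)\mapsto\big(h-\q S(f'(q)\omega h+\lambda\cdot\psi),\ \la\omega h,\psi\ra\big).
\]
We claim that it is bijective on $\q X\times\RR^m$. Note that $\omega\q X\subset H^1$. With $z=\omega h$, the image of $(h,\lambda)$ equals $(\tilde h,a)$ if and only if
\[
\Lq z-\lambda\cdot\psi=(1-\Delta)(\omega\tilde h),\qquad\la z,\psi\ra=a .
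\]
By \eqref{iso}, this system has exactly one solution in $H^1\times\RR^m$. We must check that $z/\omega\in\q X$. Since $\Lq(z-\omega\tilde h)=f'(q)\omega\tilde h+\lambda\cdot\psi$, \eqref{decay} gives $|f'(q)z|\lesssim e^{-\nu|x|}$ for all $\nu<p$. Hence $z/\omega=\tilde h+\q S(f'(q)z+\lambda\cdot\psi)$ lies in $\q X$ by \eqref{S}.

\emph{Step 4. Conclusion.} The analytic inverse function theorem gives a real analytic map $a\mapsto(h(a),\lambda(a))$, vanishing at $0$, which solves $\q T=0$ and $\q A=a$. By \eqref{TA}, $v=v_{h(a)}$ satisfies $v=G*(f(v)+\lambda(a)\cdot\psi)$ and $\la v-q,\psi\ra=a$. By \eqref{bh}, $f(v)\to f(q)$ in $L^2$ as $a\to0$, hence $v\to q$ in $H^2$. So $(v,\lambda(a))$ is the solution of \eqref{LS} given by Lemma~\ref{le:red}, and $\nabla g_\psi=\lambda$ is analytic.
\end{proof}

\subsection{One degenerate direction}
Under (H3), the following lemma replaces analyticity.

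\begin{lemma}\label{le:1d}
Let $I$ be a compact interval centered at $0$, and let $\Gamma\in C^2(I)$ with $\Gamma'(0)=0$. Set $e(h)=\min_{s\in I}\{|\Gamma'(s)|+|\Gamma(s)-h|^{1/2}\}$. Then $1/e\in L^1_{\rm loc}(\RR)$.
\end{lemma}

\begin{proof}
Let $A=\max|\Gamma''|$. Let $\Sigma$ consist of the critical points of $\Gamma$ and the endpoints of $I$. The compact set $S=\Gamma(\Sigma)$ has measure zero by Sard's theorem. We call \emph{gaps} the bounded components of $\RR\setminus S$.

\emph{Step 1. The function $\operatorname{dist}(\cdot,S)^{-1/2}$ is locally integrable.} It suffices to bound $\sum|J|^{1/2}$ uniformly over finite families of gaps $J$. Choose points $s_0<\dots<s_l$ of $\Sigma$, including $0$, whose images contain the endpoints of these gaps. Let $\Delta_i=|\Gamma(s_{i+1})-\Gamma(s_i)|$. One of $s_i,s_{i+1}$ is critical, so $\Delta_i\le A(s_{i+1}-s_i)^2$.

Let $\tau>0$, and suppose that $j$ of the chosen gaps are longer than $\tau$. They separate the values $\Gamma(s_i)$ into $j+1$ non-empty groups, so at least $j$ of the $\Delta_i$ exceed $\tau$. Integrating against $\mathrm d(\tau^{1/2})$, we get
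\[
\sum|J|^{1/2}\le\sum\Delta_i^{1/2}\le A^{1/2}|I| .
\]

\emph{Step 2. Conclusion.} Let $h\notin S$, and suppose that $e(h)^2<\operatorname{dist}(h,S)$. Let $s$ attain $e(h)$. The closed segment from $\Gamma(s)$ to $h$ avoids $S$. Hence the component of $I\setminus\Sigma$ containing $s$ also contains a point $s'$ with $\Gamma(s')=h$. As $\Gamma$ is monotone on this component,
\[
|\Gamma'(s')^2-\Gamma'(s)^2|\le2A|\Gamma(s')-\Gamma(s)|\le2Ae(h)^2 .
\]
Therefore, for every $h\notin S$,
\[
\frac1{e(h)}\le\operatorname{dist}(h,S)^{-1/2}+\sqrt{1+2A}\sum_{\Gamma(s')=h}\frac1{|\Gamma'(s')|}.
\]
By the area formula, the integral of the last sum is at most $|I|$.
\end{proof}

\subsection{The inequalities}
For small $r>0$ and $h\in\RR$, define
\[
d(h)=\inf_{\|v-q\|_{H^1}\le r}\Big\{\|\W'(v)\|_{H^{-1}}+|\W(v)-\W(q)-h|^{1/2}\Big\}.
\]

\begin{proposition}\label{prop:KL}
\begin{enumerate}
\item Under \textnormal{(H1)} or \textnormal{(H2)}, there is $\theta\in(0,\frac12]$ such that, for $v$ near $q$ and $a$ near $0$,
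\begin{equation}\label{Loj}
|\W(v)-\W(q)|^{1-\theta}\lesssim\|\W'(v)\|_{H^{-1}},\qquad|g(a)|^{1-\theta}\lesssim|\nabla g(a)| .
\end{equation}
The same holds with $\theta=\frac12$ for non-degenerate states, and with $\theta=\frac13$ for degree-1 excited states.
\item Under \textnormal{(H1), (H2)} or \textnormal{(H3)}, and for small $r$, $1/d$ is integrable near $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The second inequality in \eqref{Loj} is the first one at $v=U(a)$.

Assume (H1) or (H2). The analytic function $g_\psi$ satisfies {\L}ojasiewicz's inequality $|g_\psi|^{1-\theta}\lesssim|\nabla g_\psi|$ near $0$, for some $\theta\in(0,\frac12]$; see \cite[(1.1)]{KMP}. With \eqref{exp0} and \eqref{exp2}, this gives \eqref{Loj}. In turn, \eqref{Loj} implies $|h|\lesssim d(h)^{1/(1-\theta)}+d(h)^2$. So $d(h)\gtrsim|h|^{1-\theta}$ near $0$, and (ii) holds.

Assume (H3). Choose the basis $\phi$ so that its first elements span $\q Z_q$. By the implicit function theorem, any $v$ near $q$ can be moved by a rigid motion close to the identity so that $v-q\perp\q Z_q$. This changes neither $\W(v)$ nor $\|\W'(v)\|_{H^{-1}}$, and $v$ stays near $q$. Then $\la v-q,\phi\ra=(0,\dots,0,s)$. With $\Gamma(s)=g(0,\dots,0,s)$, \eqref{exp0} and \eqref{exp2} give
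\[
|\Gamma'(s)|+|\W(v)-\W(q)-\Gamma(s)|^{1/2}\lesssim\|\W'(v)\|_{H^{-1}} .
\]
Hence $d\gtrsim e$, and Lemma~\ref{le:1d} proves (ii).

If $q$ is non-degenerate, then $s=0$, and we get \eqref{Loj} with $\theta=\frac12$. If $q$ is of degree 1, we use the cancellation $\int f''(q)v_1v_2v_3=0$ for $v_1,v_2\in\ker\Lq$ and $v_3\in\q Z_q$, proved in \cite[Lemma 2.1]{CY}. It shows that $\int f''(q)\phi_m^3\ne0$. By \eqref{cubic}, $|\Gamma'(s)|\asymp s^2$, and we get \eqref{Loj} with $\theta=\frac13$.
\end{proof}

\section{Proof of Theorem \ref{thm:1} and Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1. A Lyapunov functional.} By \eqref{eq:a}, $\ddt g(a)\le-\frac1{4\alpha}\q R^2+\alpha\q N^2$. With $c$ from Lemma~\ref{le:en}, set $\q F=g(a)+2\alpha c^{-1}\q E_+$. We decrease $r_0$ if necessary, in particular so that $r_0\le r$. By Lemma~\ref{le:en} and \eqref{exp0}, as long as $\rho\le r_0$,
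\begin{equation}\label{F}
-\dot{\q F}\gtrsim\q D^2,\qquad|\W(u)-\W(q)-\q F|\lesssim\q D^2 .
\end{equation}
In view of \eqref{sizes}, we deduce that $d(\q F)\lesssim\q D$.

\emph{Step 2. Trapping.} Let $\vec u(t_n,\cdot+y_n)\to(q,0)$. We apply the above to the solution $\vec u(t,\cdot+y_n)$. For large $n$, let $[t_n,T_n)$ be the maximal interval on which it satisfies $\rho<r_0$. By \eqref{energy}, $E(\vec u(t))\to\W(q)$. Proposition~\ref{prop:bd}, \eqref{sizes} and \eqref{F} then provide $\delta_n\to0$ such that $\q D+|\q F|\le\delta_n$ on $[t_n,T_n)$.

At times where $\q D>0$, we have $\q D\lesssim-\dot{\q F}/\q D\lesssim-\dot{\q F}/d(\q F)$. Since $\q F$ is monotone and $C^1$, Proposition~\ref{prop:KL}~(ii) gives
\[
\int_{t_n}^{T_n}\q D\dd t\lesssim\int_{-\delta_n}^{\delta_n}\frac{\mathrm dh}{d(h)}\longrightarrow0 .
\]
As $|\dot a|\lesssim\q D$, \eqref{sizes} yields
\[
\sup_{[t_n,T_n)}\rho\lesssim\rho(t_n)+\int_{t_n}^{T_n}\q D\dd t+\delta_n\longrightarrow0 .
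\]
Therefore $T_n=\infty$ for large $n$.

\emph{Step 3. Conclusion.} Fix such an $n$. Since $\q D$ is integrable, $\partial_tu\in L^1_tL^2_x$ and $a(t)$ converges. Since $\q D\to0$, $\vec u(t)$ converges in $\q H$ to some $(q_*,0)$. Now $q_*(\cdot+y_j)\to q\ne0$ as $j\to\infty$, so $(y_j)$ is bounded. If $z_\infty$ is one of its limit points, then $q_*=q(\cdot-z_\infty)$.
\end{proof}

For the exact rates, we use \cite[Proposition 4.2 and Lemma 4.3]{KMP} in the following form. Here $r=|a|$, and $\partial_r$ and $\nabla'$ are the radial and spherical parts of the gradient.

\begin{lemma}[\cite{KMP}]\label{le:KMP}
Let $\tilde g$ be real analytic near $0\in\RR^m$, with $\tilde g(0)=0$ and $\nabla\tilde g(0)=0$. Then $r|\nabla\tilde g|\gtrsim|\tilde g|$ near $0$. Moreover, there is a finite set $L$ of positive rationals such that, for each $\ep>0$, every point of
\[
W^\ep=\{\tilde g\ne0,\ \ep|\nabla'\tilde g|\le|\partial_r\tilde g|\}
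\]
close enough to $0$ satisfies $r|\nabla\tilde g|\le C_\ep|\tilde g|$, and $\big|\log(|\tilde g|/r^\ell)\big|\le C_\ep$ for some $\ell\in L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:2}]
\emph{Step 1. Proof of} (i). Let $\delta\in(0,1]$. Lemma~\ref{le:cone} applies for large $t$. The function in its item (ii) is non-positive, non-increasing and tends to $0$. Thus $\q E_-\ge-\delta\q R^2$ for large $t$.

Suppose that, for some $\delta$, we have $\q E_+>\delta\q R^2$ for all large $t$. Then $c\q N^2\le\q E_+-\q E_-\le2\q E_+$, and $\dot{\q E}_+\le-\frac c{2C}\q E_+$. So $\q D$ decays exponentially. The same is true of $|a(t)|\lesssim\int_t^\infty\q D$, and the solution is fast.

Otherwise, Lemma~\ref{le:cone} shows that, for each $\delta$, $c\q N^2\le2\delta\q R^2$ for large $t$. If $\q R$ vanishes at such a time, then $\q D=0$ there. The solution is then stationary, hence fast. In the remaining case, by \eqref{sizes} and \eqref{eq:a},
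\begin{equation}\label{slow}
\q R>0,\qquad\q N=o(\q R),\qquad\rho\asymp|a|,\qquad2\alpha\dot a=-\nabla g(a)+o(\q R).
\end{equation}
Then $a\ne0$ and $|\dot a|\lesssim|a|^{1+\kappa}$, which gives $\rho\gtrsim t^{-1/\kappa}$.

\emph{Step 2. Proof of} (iii). In the regime \eqref{slow}, $g(a)$ decreases strictly to $0$, so it is positive. If \eqref{Loj} holds, then \eqref{length} gives $\rho\lesssim g(a)^\theta$ and $-\ddt g(a)\gtrsim g(a)^{2-2\theta}$. For $\theta=\frac12$ the decay is exponential, which is a contradiction. For $\theta=\frac13$ we get $\rho\lesssim t^{-1}$, and (i) gives the lower bound since $p>2$.

\emph{Step 3. The exponent of a slow solution.} Assume (H1) or (H2). Take $\psi$ from Proposition~\ref{prop:an}, and set $\tilde g=g_\psi$ and $\tilde a=\la u-q,\psi\ra$. By \eqref{est:U} and analyticity, $\tilde g$ vanishes at $0$ to order at least three. By \eqref{slow}, we have $u-q=a\cdot\phi+o(|a|)$ and $2\alpha\partial_tu=-\zeta+o(\q R)$ in $L^2$. Also, \eqref{exp3} for $\psi$ and for $\phi$ gives $\nabla\tilde g(\tilde a)=\nabla g(a)+o(\q R)$. Hence
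\[
r:=|\tilde a|\asymp\rho,\qquad2\alpha\dot{\tilde a}=-\nabla\tilde g+o(|\nabla\tilde g|),
\]
where $\tilde g$ is evaluated at $\tilde a(t)$. As in Step 2, $\tilde g>0$ and $r\lesssim\tilde g^{\,\theta}$, where $\theta$ is a {\L}ojasiewicz exponent of $\tilde g$.

We adapt \cite[Section 6]{KMP} to this perturbed flow. Let $x=-\log r$ and $y=-\log\tilde g$. Both tend to $\infty$, and $x\ge\theta y-C$. By Lemma~\ref{le:KMP}, for large $t$,
\begin{equation}\label{xy}
\dot y\asymp\frac{|\nabla\tilde g|^2}{\tilde g}\gtrsim\frac{|\nabla\tilde g|}r,\qquad\text{and}\qquad|\dot x|\le C_1\ep\dot y\quad\text{if }\tilde a\notin W^\ep,
\end{equation}
with $C_1$ independent of $\ep$. Fix $\ep$ such that $C_1\ep<\theta$, and $C_1\ep\ell<1$ for all $\ell\in L$. The first condition forces $\tilde a$ to visit $W^\ep$ at arbitrarily large times. So for some $\ell\in L$, we have $|y-\ell x|\le C_\ep$ at arbitrarily large times.

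Suppose that $C_\ep<|y-\ell x|<C_\ep+1$ at a large time. Then $|y-\ell'x|>C_\ep$ for all $\ell'\in L$. Hence $\tilde a\notin W^\ep$, and $\ddt(y-\ell x)>0$. It follows that $y-\ell x$ cannot leave $[-C_\ep,C_\ep]$ downward, and cannot come back after leaving upward. It therefore stays in this interval for large $t$. Thus $\tilde g\asymp r^\ell$, and $\ell\in\Lambda_q:=L\cap[3,\infty)$.

\emph{Step 4. End of the proof of} (ii). Let $Z=\tilde g^{\,2/\ell-1}$, so that $Z\asymp r^{2-\ell}$. We must show that $Z\asymp t$. First,
\[
\dot Z\asymp Z\dot y\gtrsim Z\tilde g/r^2\asymp1,
\]
so $Z\gtrsim t$. Next, we use \eqref{xy} with a new parameter $\ep'$. In $W^{\ep'}$, Lemma~\ref{le:KMP} gives $|\ddt r^{2-\ell}|\lesssim r^{1-\ell}|\nabla\tilde g|\lesssim C_{\ep'}$. Outside $W^{\ep'}$, we have $|\ddt r^{2-\ell}|\lesssim\ep'Z\dot y\asymp\ep'\dot Z$. The implied constants do not depend on $\ep'$. Integrating, we get $Z\lesssim\ep'Z+O_{\ep'}(t)$. For small $\ep'$, this gives $Z\lesssim t$.
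\end{proof}

\section{Proof of Theorem \ref{thm:3}}

We saw above that $g(a(t))>0$ for large $t$ along a slow solution. This proves that the condition in (i) is necessary. We prove the two existence statements together.

\emph{Step 1. A backward invariant set.} We claim that there are $\ep,\theta\in(0,\frac12]$ and a set $\q O\subset\{g>0\}$, with $0\in\overline{\q O}$, such that near $0$:
\begin{itemize}
\item[(a)] $g^{1-\theta}\lesssim|\nabla g|$ on $\q O$;
\item[(b)] a curve with $|2\alpha\dot a+\nabla g(a)|\le\ep|\nabla g(a)|$ which ends in $\q O$ lies in $\q O$.
\end{itemize}
Note that $g$ is non-increasing along such curves. In case (i), we take $\q O=\{g>0\}$ and $\ep=\frac12$, and use \eqref{Loj}.

In case (ii), the cubic form $P$ of \eqref{cubic} is non-zero. By Sard's theorem, $P|_{\mathbb S^{m-1}}$ has a regular value $c_1\in(0,\max_{\mathbb S^{m-1}}P)$. Let $\Theta=g/|a|^3$ and $\q O=\{a\ne0:\Theta(a)\ge c_1\}$. For small $a\in\q O$, we have $a\cdot\nabla g=3g+o(|a|^3)\ge2g$, which gives (a) with $\theta=\frac13$. At small points where $\Theta=c_1$,
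\[
|a|^3\nabla\Theta=\nabla'P+o(|a|^2),\qquad|\nabla'P|\gtrsim|a|^2 .
\]
Hence, for small $\ep$, any curve as in (b) satisfies at these points
\[
2\alpha|a|^3\ddt\Theta(a)=-|\nabla'P|^2+(O(\ep)+o(1))|a|^4<0 .
\]
Such a curve avoids $0$, because $g>0$ along it. So it cannot enter $\q O$ from outside, and (b) holds.

We fix $\delta\in(0,1]$ such that $2\alpha(2\delta/c)^{1/2}\le\ep$, and then a small $r\in(0,r_\delta)$.

\emph{Step 2. A two-point problem.} For small $(a^0,w^0)\in\RR^m\times V$, consider the solution with data
\[
\vec u(0)=\Big(U(a^0)+w^0,\ -\frac1{2\alpha}\nabla g(a^0)\cdot\phi\Big).
\]
Then $a(0)=a^0$, $\varphi_1(0)=w^0$ and $\varphi_2(0)=0$. Let $\Omega$ be the set of $(T,a^0,w^0)$, with $T\ge0$, such that this solution exists and satisfies $\rho<r$ on $[0,T]$. By the local theory, $\Omega$ is relatively open in $[0,\infty)\times\RR^m\times V$. At points of $\overline\Omega\setminus\Omega$, the solution exists on $[0,T]$ and $\max_{[0,T]}\rho=r$. For $a^1\in\q O$ with $|a^1|\ll r$, define the continuous map
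\[
\Psi:\overline\Omega\to\RR^m\times V,\qquad\Psi(T,a^0,w^0)=\big(a(T)-a^1,\ \Pi_-\varphi_1(T)\big).
\]

At a zero of $\Psi$, Lemma~\ref{le:en}~(ii) gives $\q E_+(0)\le0\le\q E_-(T)$. By Lemma~\ref{le:cone}, $2\alpha\q N\le\ep\q R$ on $[0,T]$. By \eqref{eq:a} and (b), $a(t)\in\q O$. With (a) and \eqref{length}, we obtain on $[0,T]$
\begin{equation}\label{ap}
\begin{gathered}
2\alpha\q N\le\ep\q R,\qquad g(a)\ge g(a^1)>0,\\
-\ddt g(a)\gtrsim g(a)^{2-2\theta},\qquad\rho\asymp|a|\lesssim|a^1|+g(a)^\theta,
\end{gathered}
\end{equation}
with constants independent of $a^1$ and $T$. In particular, $\Psi$ has no zero with $T$ larger than some $T(a^1)$.

On the other hand, $\Psi(0,a^0,w^0)=(a^0-a^1,w^0)$ has Brouwer degree $1$ on the slice $T=0$ of $\Omega$. If $\Psi$ had no zero on $\overline\Omega\setminus\Omega$, homotopy invariance on the variable domain $\Omega$ would give degree $1$ on every slice, which is impossible. So there is a solution satisfying \eqref{ap} and $\max_{[0,T]}\rho=r$.

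\emph{Step 3. Passage to the limit.} Let $a^1\to0$ in $\q O$. By \eqref{ap}, $r\lesssim|a^1|+g(a^0)^\theta$, so $a^0$ stays away from $0$. Since $|\dot a|\lesssim|a|$, we have $|a^1|\ge|a^0|e^{-CT}$, and hence $T\to\infty$. Along a subsequence, $(a^0,w^0)$ converges in the finite-dimensional space $\RR^m\times V$. By continuity of the flow, the limit data give a global solution with $\rho\le r$, $a(0)\ne0$, $g(a)\ge0$ and
\[
2\alpha\q N\le\ep\q R,\qquad-\ddt g(a)\gtrsim g(a)^{2-2\theta},\qquad\rho\asymp|a|\lesssim g(a)^\theta .
\]
Therefore $\rho\to0$. Since $a(0)\ne0$ and $|\dot a|\lesssim|a|^{1+\kappa}$, the solution is slow. In case (ii), $\kappa=1$ and $\theta=\frac13$, so $\rho(t)\asymp t^{-1}$.\qed

\section{Proof of Proposition \ref{prop:ex}}

We use two known results. By Tang \cite{T}, for $N\ge3$, $1<p<p^*$ and $k\ge1$, there is exactly one radial bound state $q_{k,p}$ which is positive at $0$ and has $k$ zeros $r_1<\dots<r_k$. It is therefore the state obtained by Nehari's minimization in \cite{BW}. Consequently, for any non-zero radial functions $v_0,\dots,v_k\ge0$ in $H^1$, supported in disjoint annuli,
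\begin{equation}\label{neh}
\W(q_{k,p})\le\sum_{j=0}^k\max_{s>0}\W(sv_j).
\end{equation}
Let $i(k,p)$ be the number of negative eigenvalues of $\q L_{q_{k,p}}$ on the orthogonal complement of the radial functions. We show that this number cannot be constant in $p$ when $k$ is large. We write $q=q_{k,p}$, and recall that $\W(q)=\frac{p-1}{2(p+1)}\int|q|^{p+1}$.

\emph{Step 1. Upper bound near $p^*$.} Take $v_j=v_0(2^j\cdot)$, with $v_0$ smooth and supported in $\frac12<|x|<1$. At $p=p^*$, each term on the right of \eqref{neh} is at most $C_N$, by scaling. So $\W(q)\lesssim_Nk$ if $p$ is close enough to $p^*$, depending on $k$. Since $\frac N2\le\frac{p+1}{p-1}$, the Cwikel-Lieb-Rozenblum inequality gives, for such $p$,
\[
i(k,p)\lesssim_N\int(f'(q)-1)_+^{N/2}\lesssim_N\int|q|^{p+1}\lesssim_Nk .
\]

\emph{Step 2. For fixed $p$, $i(k,p)/k\to\infty$.} Taking $v_j=\chi(|x|-j)$ in \eqref{neh}, with $\chi\in C_c^\infty(0,1)$, we get $\W(q)\lesssim k^N$, locally uniformly in $p$. On the ball $|x|<r_1$, we have $\|q\|_{H^1}^2=\|q\|_{L^{p+1}}^{p+1}$. By the H\"older and Sobolev inequalities, $\W(q)\gtrsim r_1^{-\eta}$ for some $\eta=\eta(p)>0$. Hence $r_1\gtrsim k^{-N/\eta}$.

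Let $A_j=\{r_j<|x|<r_{j+1}\}$, and let $Y_l$ be a spherical harmonic of degree $l\ge1$ with mean square $1$. The functions $z_{j,l}=q\mathbf 1_{A_j}Y_l$ are mutually orthogonal for the form of $\Lq$, and
\[
\la\Lq z_{j,l},z_{j,l}\ra=-(p-1)\|q\|_{H^1(A_j)}^2+l(l+N-2)\int_{A_j}\frac{q^2}{|x|^2}.
\]
Fix an integer $M$. There are $R,\delta>0$, independent of $k$, such that this quantity is negative for all $l\le M$ if $r_j\ge R$, and also, by Poincar\'e's inequality, if $r_{j+1}\le(1+\delta)r_j$. By the lower bound on $r_1$, only $O(\log k)$ indices $j$ satisfy neither condition. So $\liminf_ki(k,p)/k\ge M$, and $M$ is arbitrary.

\emph{Step 3. Continuity in $p$.} Let $p_j\to p\in(1,p^*)$. The states $q_{k,p_j}$ are bounded in $H^1$. Hence they are bounded in $L^\infty$ by subcritical elliptic regularity, and they decay uniformly by the radial lemma. A subsequence converges uniformly and in $C^1_{\rm loc}$ to a radial solution in $H^1$. Each nodal domain of $q_{k,p_j}$ contains a point where $|q_{k,p_j}|>1$. So the limit is non-zero, and all the zeros stay in a fixed ball. The zeros of the limit are simple, so there are exactly $k$ of them. By uniqueness, the limit is $q_{k,p}$. Thus the potential of $\q L_{q_{k,p}}$ is continuous in $p$ with values in $L^\infty$.

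\emph{Step 4. Conclusion.} Fix $p_0\in(1,p^*)$. By Steps 1 and 2, for large $k$, $i(k,\cdot)$ is not constant on $[p_0,p^*)$. By Step 3, the dimension of the non-radial part of the kernel is not constant there either. This part always contains $\q Z_q$, of dimension $N$, so it is strictly larger for some $p\in[p_0,p^*)$. It is a direct sum of copies of spaces of spherical harmonics of positive degree, each of dimension at least $N$. Its dimension is then at least $2N$.\qed

\end{document}
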